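\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\AP}{\mathcal{AP}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\curvearrowright}
\newcommand{\norm}[1]{\left\|#1\right\|}
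\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\title{Compact extensions of $W^*$-dynamical systems without a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize compact extensions for actions of arbitrary discrete groups on arbitrary von Neumann algebras, extending a theorem of Jamneshan and Spaas for tracial systems. An extension is compact precisely when its basic construction has a separating family of invariant normal states, and precisely when it is spanned by finite rows that transform by a cocycle. This needs neither a trace nor a conditional expectation. Given an invariant state, the rows can be chosen bounded. We then compute the almost periodic part of a relatively independent joining over a non-central subalgebra, and show that the literal analogue of the Furstenberg--Zimmer theorem fails for an ergodic automorphism of a II$_1$ factor. Finally, we prove that the invariant state of an ergodic compact extension of a tracial system is almost periodic, and that every countable group of positive reals occurs as its modular point spectrum.
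\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Gamma$ be a discrete group of any cardinality. By a \emph{$W^*$-dynamical system} we mean an action $\sigma$ of $\Gamma$ on a von Neumann algebra $N$. An \emph{extension} $\Gamma\act(Q\subset N)$ is such a system together with a $\Gamma$-invariant unital von Neumann subalgebra $Q$. These terms carry no assumption of a trace, an invariant state, or separability. We call an extension \emph{expected} if it comes with a $\Gamma$-invariant faithful normal state $\vp$ on $N$ and a $\vp$-preserving conditional expectation $E:N\to Q$. Extensions of trace-preserving systems are always expected.

For actions on probability spaces, the structure theory of Furstenberg \cite{Fu} and Zimmer \cite{Zi} rests on the fact that compactness of an extension has several equivalent descriptions. One can use orbits that are precompact over the base, invariant Hilbert--Schmidt kernels, or invariant bundles of finite rank. A version for group representations on modules over commutative algebras is due to Edeko, Haase, and Kreidler \cite{EHK}.

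For tracial von Neumann algebras, these notions were studied by Popa \cite{Po}, Austin, Eisner, and Tao \cite{AET}, Chifan and Das \cite{CD}, and Duvenhage and King \cite{DK1,DK2}. Jamneshan and Spaas \cite[Theorem A]{JS} proved that the three descriptions agree for every tracial extension. Bannon, Cameron, Chifan, Mukherjee, Smith, and Wiggins \cite{BCCMSW} related them to quasi-normalizers in crossed products. Non-tracial states are treated in \cite{BCM,BCCMSW} over the trivial base $Q=\C$, but the theory of compact extensions in \cite{BCCMSW} again assumes a trace. To our knowledge, no characterization of compact extensions was available beyond that setting.

The tracial statement does not carry over as it stands. If $Q$ is properly infinite, then every separable $Q$-module has a single generator, so finite generation says nothing about the dynamics (see Remark~\ref{rem:vacuous}). The purpose of this paper is to find the conditions that do characterize compactness in general.

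\subsection*{Main results}

Let $U$ be the canonical implementation of $\sigma$ on the standard Hilbert space $L^2(N)$, viewed as a right $Q$-module. The \emph{basic construction} $\langle N,Q\rangle$ is the commutant of the right $Q$-action, and $\Gamma$ acts on it by $\Ad U$. As in \cite{JS}, a vector is \emph{almost periodic relative to $Q$} if for every $\eps>0$ its orbit lies within $\eps$ of a \emph{zonotope}
\[
Z=\{\eta_1q_1+\dots+\eta_kq_k\mid q_i\in Q,\ \norm{q_i}\le1\},\qquad \eta_1,\dots,\eta_k\in L^2(N).
\]
These vectors form a space $\AP_{Q,N}$, and $N$ is a \emph{compact extension} of $Q$ if $\AP_{Q,N}=L^2(N)$.

An \emph{eigenrow} is a finite row, with entries in $L^2(N)$ or in $N$, on which $\Gamma$ acts as right multiplication by a cocycle of partial isometries in $M_n(Q)$; see Definition~\ref{def:eigenrow}.

\begin{mthm}\label{thm:A}
Let $\Gamma\act(Q\subset N)$ be any extension. The following subspaces of $L^2(N)$ coincide.
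\begin{enumerate}
\item The space $\AP_{Q,N}$.
\item The range of the join $z$ of the supports of the $\Gamma$-invariant normal states on $\langle N,Q\rangle$.
\item The closed span of the entries of the eigenrows in $L^2(N)^n$, $n\ge1$.
\end{enumerate}
If $\Gamma$ preserves a faithful normal state $\vp$ on $N$, then they also coincide with the following.
\begin{enumerate}\setcounter{enumi}{3}
\item The closed span of the vectors $\vp^{1/2}v_i$, where $(v_1,\dots,v_n)\in N^n$ runs over the eigenrows that are partial isometries.
\end{enumerate}
If the extension is expected, then they also coincide with each of the following.
\begin{enumerate}\setcounter{enumi}{4}
\item The closed span of the ranges of the $\Gamma$-equivariant conditional Hilbert--Schmidt operators.
\item The closed span of the $\Gamma$-invariant right $Q$-submodules that have a finite Pimsner--Popa basis contained in $N$. If $N_*$ is separable, this space is an orthogonal direct sum of such submodules.
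\end{enumerate}
In particular, $N$ is a compact extension of $Q$ if and only if any one of these spaces is $L^2(N)$. Moreover, for any extension and any $\xi\in L^2(N)$,
\begin{equation}\label{eq:dist}
\inf_{Z\text{ zonotope}}\ \sup_{\gamma\in\Gamma}\ \dist(U_\gamma\xi,Z)=\norm{\xi-z\xi}.
\end{equation}
\end{mthm}

For a tracial extension, the span of the finitely generated invariant submodules lies between (6) and (5). Hence Theorem~\ref{thm:A} contains \cite[Theorem A]{JS}, and our proof does not use that result. It also sharpens it: the theorem identifies the almost periodic part of an extension that need not be compact, provides generators in $N$ rather than in $L^2(N)$, and gives the exact formula \eqref{eq:dist}.

The main point is item (2), which makes sense when the basic construction has no canonical trace or weight. The projection $z$ is the one familiar from the work of Kov\'acs and Sz\H{u}cs \cite{KS} and from the non-commutative Neveu decomposition (see \cite{BS}), here applied to $\langle N,Q\rangle$.

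The closest non-tracial precedent is the type III form of Popa's intertwining technique, developed by Houdayer and Isono \cite{HI}, Houdayer, Shlyakhtenko, and Vaes \cite{HSV}, and Isono \cite{Is}. Those works give criteria for the existence of a non-zero intertwiner into a subalgebra with expectation. The passage between invariant elements of the basic construction and cocycle intertwiners comes from this circle of ideas. Theorem~\ref{thm:A} adds the link with conditional precompactness and the description of the whole almost periodic space by finite rows, and its items (1)--(4) need no expectation.

Item (2) also behaves well under products, since invariant states restrict to subalgebras. Furstenberg \cite[Theorem 7.1]{Fu} computed the maximal compact extension in a relatively independent product, and \cite[Theorem B]{JS} does so for tracial algebras over a common \emph{central} subalgebra. We remove the traces on the two extensions and weaken centrality to quasi-regularity in one of them.

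\begin{mthm}\label{thm:B}
Let $\Gamma\act(Q\subset N_1)$ and $\Gamma\act(Q\subset N_2)$ be extensions of the same system $Q$. Suppose that $Q$ is quasi-regular in $N_2$ and lies in the centralizer of a $\Gamma$-invariant faithful normal state on $N_2$. Then $\AP_{Q,N_2}$ is a $Q$-bimodule, and the almost periodic part of the right $Q$-module $L^2(N_1)\ot_QL^2(N_2)$ is $\AP_{Q,N_1}\ot_Q\AP_{Q,N_2}$.
\end{mthm}

We next turn to towers. An expected extension is \emph{weakly mixing} if $\AP_{Q,N}=L^2(Q)$; Proposition~\ref{prop:wm} shows that this amounts to the usual decay of $Q$-valued correlations. A \emph{Furstenberg--Zimmer tower} for a tracial system $N$ is an increasing transfinite chain of invariant von Neumann subalgebras $(P_\nu)_{\nu\le\kappa}$ such that $P_0=\C$, each $P_{\nu+1}$ is a compact extension of $P_\nu$, each limit term is generated by its predecessors, and $N$ is weakly mixing over $P_\kappa$.

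\begin{mthm}\label{thm:C}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Gamma\act(Q\subset N)$ be expected. Among the invariant intermediate von Neumann subalgebras with a $\vp$-preserving expectation over which $N$ is weakly mixing, there is a smallest one. It is obtained from $Q$ by adjoining the entries of eigenrows and repeating this transfinitely.
\item[(ii)] There is an ergodic automorphism of a II$_1$ factor with separable predual that admits no Furstenberg--Zimmer tower.
\end{itemize}
\end{mthm}

For tracial systems the chain in (i) was constructed in \cite{BCCMSW}. Its steps need not be compact extensions, and (ii) shows that no other choice of chain avoids this defect. This confirms an expectation expressed in \cite{JS}. Our example is a variant of \cite[Example 4.2]{AET}, where the almost periodic elements fail to form an algebra.

Finally, H\o egh-Krohn, Landstad, and St\o rmer \cite{HLS} proved that the invariant state of an ergodic compact system is a trace. One might therefore suspect that ergodic compact extensions of tracial systems are tracial as well. This is false, and we determine what remains true.

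\begin{mthm}\label{thm:D}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Gamma\act(Q\subset N)$ be an expected compact extension with $N^\Gamma=\C$. If $\vp|_Q$ is a trace, then $\vp$ is almost periodic, that is, its modular operator has pure point spectrum.
\item[(ii)] For every countable subgroup $\Lambda$ of $(0,\infty)$, there is an ergodic state-preserving automorphism of an injective factor $(N,\vp)$ such that the centralizer of $\vp$ is a compact system, $N$ is a compact extension of it, and the modular operator has point spectrum $\Lambda$. If $\Lambda\ne\{1\}$, then $N$ is of type~III.
\end{itemize}
\end{mthm}

Thus type III algebras appear at the second step of an ergodic tower of compact extensions, already for $\Gamma=\Z$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the background and three lemmas on invariant functionals. In Section~\ref{sec:compact} we prove a decomposition theorem for equivariant modules and deduce Theorem~\ref{thm:A}. Section~\ref{sec:join} contains the proof of Theorem~\ref{thm:B}. Weak mixing and Theorem~\ref{thm:C} are treated in Section~\ref{sec:wm}, and Theorem~\ref{thm:D} in Section~\ref{sec:erg}.

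\section{Preliminaries}\label{sec:prelim}

\subsection{Standard forms and the basic construction}\label{ssec:standard}

We refer to \cite{Ha,Ta} for the following facts. The standard space $L^2(N)$ is an $N$-bimodule, with $\xi x=Jx^*J\xi$. Each $\psi\in N_*^+$ is represented by a unique vector $\psi^{1/2}$ in the positive cone, whose left and right supports both equal the support $s(\psi)$. Inner products of vectors in the cone are non-negative, and
\begin{equation}\label{eq:PS}
\|\psi^{1/2}-\chi^{1/2}\|^2\le\norm{\psi-\chi}\qquad(\psi,\chi\in N_*^+).
\end{equation}
Writing $\gamma\psi=\psi\circ\sigma_\gamma^{-1}$, we have $U_\gamma\psi^{1/2}=(\gamma\psi)^{1/2}$ and $U_\gamma(x\xi y)=\sigma_\gamma(x)(U_\gamma\xi)\sigma_\gamma(y)$.

Given an invariant faithful normal state $\vp$, we put $\Omega=\vp^{1/2}$ and write $\Delta$ and $\sigma^\vp$ for its modular operator and modular group. They commute with the action, and $\Delta^{1/2}x\Omega=\Omega x$ for $x\in N$. By Takesaki's theorem, $Q$ has a $\vp$-preserving expectation exactly when it is $\sigma^\vp$-invariant.

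Suppose the extension is expected. The projection $e$ onto $L^2(Q)=\overline{Q\Omega}$ is a $\Gamma$-invariant element of $\langle N,Q\rangle$ commuting with $Q$. We have $exe=E(x)e$ for $x\in N$, and $q\mapsto qe$ is an isomorphism of $Q$ onto $e\langle N,Q\rangle e$. Composing $\vp$ with the dual operator-valued weight of $E$ gives a faithful normal semifinite weight $\hat\vp$ on $\langle N,Q\rangle$ with $\hat\vp(xex^*)=\vp(xx^*)$; see \cite{Ko,ILP} and \cite[\S2]{Is}. The construction is canonical, so $\hat\vp$ is $\Gamma$-invariant.

We call $K\in\langle N,Q\rangle$ \emph{conditionally Hilbert--Schmidt} if $\hat\vp(K^*K)<\infty$. A \emph{finite Pimsner--Popa basis contained in $N$} for a right $Q$-submodule $V$ is a family $m_1,\dots,m_n\in N$ such that $E(m_i^*m_j)=\delta_{ij}p_i$ for projections $p_i\in Q$, and $\sum_im_iem_i^*$ is the projection $P_V$ onto $V$. When $\vp$ is a trace, these notions agree with those of \cite{JS}.

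\subsection{Equivariant modules and eigenrows}

An \emph{equivariant right $Q$-module} is a Hilbert space $\cH$ with a unital normal right action $\rho$ of $Q$ and a unitary representation $U$ of $\Gamma$ such that $U_\gamma(\xi q)=(U_\gamma\xi)\sigma_\gamma(q)$. Submodules are always closed. Put $M_\cH=\rho(Q)'$, with the action $\Ad U$. Let $z_\cH$ be the join of the supports of the invariant normal states on $M_\cH$; it is an invariant projection. Zonotopes and the space $\AP(\cH)$ are defined as in the introduction.

We regard elements of $\cH^n$ as rows. The algebra $M_\cH$ acts on them entrywise, and its commutant consists of the right multiplications by $M_n(Q)$. For $\xi\in\cH^n$ put
\[
\omega_\xi(x)=\sum_i\langle x\xi_i,\xi_i\rangle\quad(x\in M_\cH),\qquad [\xi]=\overline{\xi_1Q+\dots+\xi_nQ}.
\]
The support of $\omega_\xi$ is the projection onto $[\xi]$. Let $p_\xi$ be the smallest projection in $M_n(Q)$ with $\xi p_\xi=\xi$, so that $\overline{M_\cH\xi}=\cH^np_\xi$.

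\begin{definition}\label{def:eigenrow}
A \emph{cocycle with support} $p$, where $p\in M_n(Q)$ is a projection, is a family $(w_\gamma)_{\gamma\in\Gamma}$ in $M_n(Q)$ with
\[
w_\gamma w_\gamma^*=p,\qquad w_\gamma^*w_\gamma=\sigma_\gamma(p),\qquad w_{\gamma\delta}=w_\gamma\sigma_\gamma(w_\delta).
\]
A row $\xi\in\cH^n$ is an \emph{eigenrow} if $\xi p=\xi$ and $U_\gamma\xi=\xi w_\gamma$ for some such cocycle and all $\gamma$. A row $v\in N^n$ is an \emph{eigenrow} if $vp=v$ and $\sigma_\gamma(v)=vw_\gamma$.
\end{definition}

\begin{lemma}\label{lem:row}
If $\xi,\eta\in\cH^n$ and $\omega_\xi=\omega_\eta$, then $\eta=\xi w$ for some $w\in M_n(Q)$ with $ww^*=p_\xi$ and $w^*w=p_\eta$. Moreover, $\xi$ is an eigenrow if and only if $\omega_\xi$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
The map $x\xi\mapsto x\eta$ extends to an $M_\cH$-linear isometry of $\cH^np_\xi$ onto $\cH^np_\eta$. It is therefore right multiplication by a partial isometry $w$ as stated. Note also that an element $a\in p_\xi M_n(Q)$ with $\xi a=0$ is zero. Indeed, $a$ annihilates $\cH^n$, and $p_\xi$ lies under the central projection on which $\rho$ is faithful.

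We have $\gamma\omega_\xi=\omega_{U_\gamma\xi}$ and $p_{U_\gamma\xi}=\sigma_\gamma(p_\xi)$. If $\omega_\xi$ is invariant, we thus get partial isometries $w_\gamma$ with the required supports and $U_\gamma\xi=\xi w_\gamma$. Since $\xi w_{\gamma\delta}=U_\gamma(\xi w_\delta)=\xi w_\gamma\sigma_\gamma(w_\delta)$, the previous observation yields the cocycle identity. Conversely, $\xi w_\gamma w_\gamma^*=\xi$ implies $\omega_{\xi w_\gamma}=\omega_\xi$.
\end{proof}

We recall some facts from \cite[Chapters 8 and 9]{AP} for the case where $Q$ has a faithful normal finite trace $\tau$. A left bounded vector $\xi$ defines an operator $L_\xi:L^2(Q)\to\cH$. The algebra $M_\cH$ has a canonical faithful normal semifinite trace with $\Tr(L_\xi L_\xi^*)=\norm{\xi}^2$, which is $\Gamma$-invariant if $\tau$ is.

A projection $p$ of finite trace has a center-valued dimension $d\in L^1(\cZ(Q),\tau)$, defined by $\tau(da)=\Tr(p\rho(a))$ for $a\in\cZ(Q)$. The module $p\cH$ is finitely generated if and only if $d$ is bounded \cite[Proposition 9.3.2]{AP}. In that case it has a finite orthonormal basis $\xi=(\xi_1,\dots,\xi_n)$ of left bounded vectors, with $p=\sum_iL_{\xi_i}L_{\xi_i}^*$ and hence $\omega_\xi=\Tr(p\,\cdot\,p)$.

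\subsection{Invariant normal functionals}

The first lemma below produces eigenrows of finite length without any hypothesis on $Q$.

\begin{lemma}\label{lem:finite}
If $r\le z_\cH$ is a non-zero invariant projection in $M_\cH$, then there is a non-zero eigenrow with entries in $r\cH$.
\end{lemma}

\begin{proof}
Some invariant normal state is non-zero on $r$. Compressing it by $r$ gives an invariant $0\ne\omega\in(M_\cH)_*^+$ with $s(\omega)\le r$. Let $c\in\cZ(Q)$ be the projection such that $Qc$ is finite and $Q(1-c)$ is properly infinite. Then $\rho(c)$ is an invariant central projection of $M_\cH$. Compressing again, we may assume that $\omega$ is supported under $\rho(1-c)$ or under $\rho(c)$.

In the first case, write $\omega=\sum_{k\ge1}\omega_{\eta_k}$ with $\eta_k\in\cH(1-c)$. Choose $s_k\in Q(1-c)$ with $s_ks_l^*=\delta_{kl}(1-c)$. The vector $\xi=\sum_k\eta_ks_k$ satisfies $\omega_\xi=\omega$. So it lies in $r\cH$, and it is an eigenrow of length one by Lemma~\ref{lem:row}.

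In the second case, $\mu=\omega\circ\rho$ is an invariant normal positive functional on $\cZ(Q)$, with invariant support $c_0\le c$. Composing $\mu$ with the center-valued trace gives an invariant faithful normal finite trace on $Qc_0$. We work in the $Qc_0$-module $\cH c_0$, which supports $\omega$.

Write $\omega=\Tr(h\,\cdot)$. The density $h$ is unique, hence invariant. For small $\eps>0$, the projection $p_0=1_{[\eps,\infty)}(h)\le r$ is non-zero, invariant, and of finite trace. Its center-valued dimension $d$ is invariant too. For large $k$, the projection $p=p_0\rho(1_{[0,k]}(d))$ is therefore non-zero and invariant, and $p\cH$ is finitely generated. A finite orthonormal basis $\xi$ of $p\cH$ has $\omega_\xi=\Tr(p\,\cdot\,p)$, which is invariant. Lemma~\ref{lem:row} finishes the proof.
\end{proof}

The next lemma is a form of the classical alternative between invariant measures and wandering sets; compare \cite{BS}.

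\begin{lemma}\label{lem:singular}
Let $\omega\in(M_\cH)_*^+$ satisfy $\omega(z_\cH)=0$, and let $\delta>0$. There are $\gamma\in\Gamma$ and a projection $f\in M_\cH$ such that $\omega(1-f)+(\gamma\omega)(f)\le\delta$.
\end{lemma}

\begin{proof}
In $L^2(M_\cH)$, consider the closed convex hull of the vectors $(\gamma\omega)^{1/2}$. Its element of least norm is invariant, lies in the positive cone, and is annihilated by $z_\cH$. It represents an invariant functional vanishing on $z_\cH$, so it is zero.

Hence $\langle\omega^{1/2},(\gamma\omega)^{1/2}\rangle\le\delta$ for some $\gamma$, and \eqref{eq:PS} gives $\norm{\omega-\gamma\omega}\ge2\omega(1)-2\delta$. Let $f$ be the support of the positive part of $\omega-\gamma\omega$. Since this functional vanishes at $1$, we get $(\omega-\gamma\omega)(f)=\frac12\norm{\omega-\gamma\omega}\ge\omega(1)-\delta$, as required.
\end{proof}

\subsection{Automorphisms of the hyperfinite II$_1$ factor}\label{ssec:connes}

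Connes \cite{Co75} proved that if $\alpha,\beta$ are automorphisms of the hyperfinite II$_1$ factor $R$ with no inner non-zero power, then $\Ad w\circ\alpha$ is conjugate to $\beta$ for some unitary $w\in R$. This applies when all non-zero powers of $\alpha$ and $\beta$ are ergodic, because $\Ad u$ fixes $u$. One example of such an automorphism is a Bernoulli shift.

For another, realize $R$ as an irrational rotation algebra with generators $u_1,u_2$. Put $\alpha(u_j)=e^{2\pi i t_j}u_j$, where $1,t_1,t_2$ are rationally independent. The monomials $u_1^ku_2^l$ form an orthonormal basis of eigenvectors, so $(R,\alpha)$ is a compact system. From now on, $\alpha$ denotes this automorphism.

\section{Compact extensions}\label{sec:compact}

We first prove the decomposition for modules. It will be applied both to $L^2(N)$ and to relative tensor products.

\begin{theorem}\label{thm:module}
Let $\cH$ be an equivariant right $Q$-module and put $z=z_\cH$.
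\begin{itemize}
\item[(i)] Every invariant submodule of $z\cH$ is an orthogonal direct sum of invariant submodules $[\xi]$, with $\xi$ an eigenrow. The space $z\cH$ is the closed span of the entries of all eigenrows.
\item[(ii)] There is a net $(\gamma_i)$ in $\Gamma$ such that for all $\eta\in\cH$ and $\xi\in(1-z)\cH$,
\[
\sup_{q\in Q,\ \norm{q}\le1}|\langle\eta q,U_{\gamma_i}\xi\rangle|\longrightarrow0.
\]
\item[(iii)] Formula \eqref{eq:dist} holds for all $\xi\in\cH$. In particular, $\AP(\cH)=z\cH$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\xi$ is an eigenrow, then $\omega_\xi$ is invariant, so $[\xi]$ is an invariant submodule of $z\cH$. Inside a given invariant submodule of $z\cH$, take a maximal orthogonal family of such modules. Its orthogonal complement there is zero by Lemma~\ref{lem:finite}. For the second assertion, observe that $\xi u$ is an eigenrow for every $u\in\cU(Q)$, and that the unitaries span $Q$.

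(ii) Since $z$ commutes with $U$ and with the right action, we may assume $\eta\in(1-z)\cH$. Let $F\subset(1-z)\cH$ be finite and let $\delta>0$. Apply Lemma~\ref{lem:singular} to $\sum_{\xi\in F}\omega_\xi$. For $\xi,\eta\in F$, it gives $\norm{(1-f)\eta}^2\le\delta$ and $\norm{fU_\gamma\xi}^2\le\delta$. As $f$ commutes with the right action, for $\norm{q}\le1$ we obtain
\[
|\langle\eta q,U_\gamma\xi\rangle|\le|\langle((1-f)\eta)q,U_\gamma\xi\rangle|+|\langle\eta q,fU_\gamma\xi\rangle|\le\sqrt\delta\,(\norm{\xi}+\norm{\eta}).
\]
The pairs $(F,\delta)$ now index the desired net.

(iii) Denote the left side of \eqref{eq:dist} by $D(\xi)$. Sums and scalar multiples of zonotopes are zonotopes, so $D$ is a seminorm with $D(\xi)\le\norm{\xi}$. It vanishes on each entry of an eigenrow, since $U_\gamma\xi_j=\sum_i\xi_i(w_\gamma)_{ij}$. By (i), it vanishes on $z\cH$. With $\xi'=(1-z)\xi$, we get $D(\xi)\le\norm{\xi'}$.

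For the opposite inequality, let $Z$ be a zonotope. For $y\in Z$,
\[
\norm{U_{\gamma_i}\xi-y}\norm{\xi'}\ge|\langle U_{\gamma_i}\xi-y,U_{\gamma_i}\xi'\rangle|\ge\norm{\xi'}^2-|\langle y,U_{\gamma_i}\xi'\rangle|.
\]
By (ii), the last term tends to zero uniformly in $y\in Z$. Thus $D(\xi)\ge\norm{\xi'}$.
\end{proof}

To obtain bases inside $N$, we use an elementary version of the push-down lemma of \cite{ILP}.

\begin{lemma}\label{lem:push}
Let $\Gamma\act(Q\subset N)$ be expected, and let $V\subset L^2(N)$ be a finitely generated right $Q$-submodule. Suppose that $P_V\le C\sum_kx_kex_k^*$ for a constant $C$ and a sequence $(x_k)$ in $N$ with $\sum_kx_kx_k^*$ bounded. Then $V$ has a finite Pimsner--Popa basis contained in $N$.
\end{lemma}

\begin{proof}
Project each generator onto the orthogonal complement of the submodule generated by the preceding ones. This writes $V$ as a finite orthogonal sum of cyclic modules $\overline{\eta_iQ}$. If $\chi_i(q)=\langle\eta_iq,\eta_i\rangle$ and $p_i=s(\chi_i)$, then $\chi_i^{1/2}q\mapsto\eta_iq$ identifies $p_iL^2(Q)$ with $\overline{\eta_iQ}$. We obtain partial isometries $T_i\in\langle N,Q\rangle$ with
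\[
T_i^*T_j=\delta_{ij}p_ie,\qquad\sum_iT_iT_i^*=P_V.
\]

Let $X$ be the bounded row $(x_ke)_k$. Since $T_iT_i^*\le CXX^*$, Douglas factorization gives $T_i=XY$ for a bounded column $Y=(Y_k)_k$ with entries in $\langle N,Q\rangle$. We may replace $Y_k$ by $eY_ke=a_ke$, where $a_k\in Q$. Then $\sum_ka_k^*a_k$ is bounded, so $m_i=\sum_kx_ka_k$ converges strongly in $N$, and $T_i=m_ie$. The displayed identities say that $(m_i)$ is the required basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equality of (1), (2), and (3), as well as \eqref{eq:dist}, follow from Theorem~\ref{thm:module} with $\cH=L^2(N)$. For the remaining items, let $\cE\subset N$ be the span of the entries of the eigenrows in $N^n$, $n\ge1$, that are partial isometries.

\smallskip
$(3)=(4)$. If $v\in N^n$ is an eigenrow, then so is $\Omega v$, because $\Omega$ is invariant. Conversely, let $\xi\in L^2(N)^n$ be an eigenrow with cocycle $w$ and support $p$. The functional $\psi=\omega_\xi|_N$ is invariant. Apply the first part of Lemma~\ref{lem:row} to the right $N$-module $L^2(N)$ and the rows $(\psi^{1/2},0,\dots,0)$ and $\xi$. This gives $\xi=\psi^{1/2}v$, where $v\in N^n$ and $vv^*=s(\psi)$. Since $\psi^{1/2}$ is invariant,
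\[
\psi^{1/2}(\sigma_\gamma(v)-vw_\gamma)=0,\qquad\psi^{1/2}(v-vp)=0.
\]
Both rows in parentheses have left support under $s(\psi)$, so both vanish. Thus $v$ is an eigenrow. So is $uv$ for every unitary $u\in N^\Gamma$, whence $N^\Gamma v_i\subset\cE$.

It remains to see that $\psi^{1/2}\in\overline{\Omega N^\Gamma}$. For $x\in N$, the projection of $\Omega x$ onto the invariant vectors lies in the closed convex hull of $\{\Omega\sigma_\gamma(x)\}_\gamma$. This hull is contained in the weakly compact set $\{\Omega a\mid a\in N,\ \norm{a}\le\norm{x}\}$. The projection is therefore of the form $\Omega a$, and $a\in N^\Gamma$ as $\vp$ is faithful. Since $\Omega N$ is dense, every invariant vector lies in $\overline{\Omega N^\Gamma}$. Hence $\xi_i=\psi^{1/2}v_i\in\overline{\Omega\cE}$.

\smallskip
Assume from now on that the extension is expected. The group $\sigma^\vp$ preserves $Q$ and commutes with $\Gamma$, so it preserves $\cE$. The projections onto $\overline{\cE\Omega}$ and $\overline{\Omega\cE}$ thus commute with $\Delta$. From $\Delta^{1/2}x\Omega=\Omega x$ we conclude that
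\begin{equation}\label{eq:sides}
\AP_{Q,N}=\overline{\Omega\cE}=\overline{\cE\Omega}.
\end{equation}

$(6)\subset(5)$. If $P_V=\sum_{i=1}^nm_iem_i^*$, then $\hat\vp(P_V)=\sum_i\vp(m_im_i^*)<\infty$.

\smallskip
$(5)\subset(2)$. Let $K$ be invariant with $\hat\vp(K^*K)<\infty$. Then $x\mapsto\hat\vp(K^*xK)$ is an invariant normal positive functional on $\langle N,Q\rangle$. Since $\hat\vp$ is faithful, its support is the range projection of $K$.

\smallskip
$(1)\subset(6)$. For a partial isometry $v\in N^n$ that is an eigenrow, put
\begin{equation}\label{eq:Kv}
K_v=\sum_iv_iev_i^*.
\end{equation}
As $e$ commutes with $Q$ and $vw_\gamma w_\gamma^*=v$, the operator $K_v$ is invariant. We have $0\le K_v\le1$ and $\hat\vp(K_v)\le1$, so the range of $K_v$ lies in $zL^2(N)$. Its closure contains each $v_i\Omega$.

Take a sequence $(v^{(l)})_{l\ge1}$ of such eigenrows and set $K=\sum_l2^{-l}K_{v^{(l)}}$. The spectral projections
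\[
f_k=1_{(1/(k+1),\,1/k]}(K),\qquad k\ge1,
\]
are invariant, lie under $z$, add up to the support of $K$, and satisfy $f_k\le(k+1)K$. By Theorem~\ref{thm:module}(i), each $f_kL^2(N)$ is an orthogonal sum of finitely generated invariant submodules. By Lemma~\ref{lem:push}, each of these has a finite Pimsner--Popa basis contained in $N$. Together with \eqref{eq:sides}, this proves the inclusion.

If $N_*$ is separable, \eqref{eq:sides} lets us choose the sequence so that $K$ has support $z$. This gives the orthogonal decomposition in (6).
\end{proof}

\begin{remark}\label{rem:vacuous}
Suppose that $Q$ is properly infinite and $N_*$ is separable. As in the proof of Lemma~\ref{lem:finite}, a faithful normal state on $\langle N,Q\rangle$ is a vector state. Hence $L^2(N)$ is a singly generated invariant $Q$-module, whatever the action.

For example, let $N=Q\mathbin{\bar\ot}P$, with $\Gamma$ acting trivially on $Q$ and weakly mixingly on a tracial algebra $P\ne\C$. An invariant normal state on $\langle N,Q\rangle=Q\mathbin{\bar\ot}B(L^2(P))$ restricts on $B(L^2(P))$ to the vector state of $1$. So this extension is not compact. Finite generation alone thus cannot replace item (3) or (6).
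\end{remark}

\begin{remark}
By item (2), a compact extension always has a separating family of invariant normal states on $N$. Items (1)--(3) also describe the almost periodic part when there is no such family.
\end{remark}

\section{Joinings}\label{sec:join}

Recall that $Q\subset N$ is \emph{quasi-regular} if the $*$-algebra of those $x\in N$ with $Qx\subset\sum_ix_iQ$ and $xQ\subset\sum_iQx_i$, for some finite family $(x_i)$ in $N$, is weakly dense. Its use in this subject goes back to Chifan and Peterson; see \cite{BCCMSW,JS}.

Central subalgebras are quasi-regular and lie in the centralizer of every state. For a central $Q$, the space $L^2(N_1)\ot_QL^2(N_2)$ is the $L^2$-space of the relatively independent product. So Theorem~\ref{thm:B} contains \cite[Theorem B]{JS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\cH=L^2(N_1)$ and $\cK=L^2(N_2)$. The given state $\vp$ on $N_2$ restricts to an invariant trace on $Q$, and $q\Omega=\Omega q$ for $q\in Q$. Let $A=Q'\cap M_\cK$ be the algebra of bimodule maps of $\cK$. Let $y\in A$ be the join of the supports of the $\Gamma$-invariant normal states on $A$.

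The group $G=\cU(Q)\rtimes\Gamma$ acts on $\cK$ by $(u,\gamma)\eta=uU_\gamma\eta$. Letting it act on $Q$ through $\Gamma$ makes $\cK$ a $G$-equivariant right module. Denote the corresponding projection by $z^G_\cK$. We claim that
\begin{equation}\label{eq:zy}
z^G_\cK=z_\cK=y.
\end{equation}
Clearly $z_\cK^G\le z_\cK$, and restricting states to $A$ shows that $z_\cK\le y$.

If $Qx\subset\sum_ix_iQ$, then the bimodule generated by $x\Omega$ lies in $\overline{\sum_ix_i\Omega Q}$, so its projection has finite trace. By quasi-regularity, $\Tr$ is therefore semifinite on $A$. Let $F:M_\cK\to A$ be the $\Tr$-preserving faithful normal expectation. By uniqueness, it commutes with $G$, and $\cU(Q)$ acts trivially on $A$. Hence, for every $\Gamma$-invariant normal state $\omega$ on $A$, the state $\omega\circ F$ is $G$-invariant and has the same support. This gives $y\le z_\cK^G$ and proves \eqref{eq:zy}. In particular, $\AP(\cK)=y\cK$ is a bimodule.

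The maps $x\mapsto x\ot1$ on $M_\cH$ and $a\mapsto1\ot a$ on $A$ are equivariant normal homomorphisms into $M_{\cH\ot_Q\cK}$. Every invariant normal state on the latter algebra thus vanishes on $(1-z_\cH)\ot1$ and on $1\ot(1-y)$. By Theorem~\ref{thm:module},
\[
\AP(\cH\ot_Q\cK)\subset z_\cH\cH\ot_Qy\cK.
\]

Conversely, $z_\cH\cH$ is a direct sum of finitely generated invariant submodules. Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of left bounded vectors for one of them. Then $U_\gamma\xi_j=\sum_i\xi_ic_{ij}(\gamma)$ with contractions $c_{ij}(\gamma)\in Q$. For $\eta\in y\cK$,
\[
U_\gamma(\xi_j\ot\eta)=\sum_i\xi_i\ot c_{ij}(\gamma)U_\gamma\eta.
\]
By \eqref{eq:zy}, the $G$-orbit of $\eta$ can be approximated uniformly by zonotopes. Every contraction in $Q$ is a linear combination of four unitaries with coefficients of modulus $\frac12$. The set $\{cU_\gamma\eta\mid \norm{c}\le1,\ \gamma\in\Gamma\}$ can therefore be approximated in the same way. The maps $\zeta\mapsto\xi_i\ot\zeta$ are bounded and right $Q$-linear, so they send zonotopes to zonotopes. Hence $\xi_j\ot\eta$ is almost periodic. These vectors span a dense subspace of $z_\cH\cH\ot_Qy\cK$, which completes the proof.
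\end{proof}

\section{Weakly mixing extensions and dichotomies}\label{sec:wm}

Theorem~\ref{thm:module} already splits $L^2(N)$ into an almost periodic part and a part with vanishing correlations, for every extension. In the expected case, the second property takes the form used in \cite{Po,DK1}. The averaging argument below is Popa's, in the version for weights from \cite[\S4]{HI}.

\begin{proposition}\label{prop:wm}
Let $\Gamma\act(Q\subset N)$ be expected. There is a net $(\gamma_i)$ such that, for $x\in N$,
\[
x\Omega\perp\AP_{Q,N}\iff E(y^*\sigma_{\gamma_i}(x))\to0\text{ strongly for all }y\in N.
\]
The implication from right to left holds for every net. In particular, the extension is weakly mixing if and only if some net satisfies the right-hand condition for all $x\in\ker E$.
\end{proposition}

\begin{proof}
For a finite set $F\subset N$, put $T=\sum_{y\in F}yey^*$. Then
\[
\langle U_\gamma^*TU_\gamma\,x\Omega,x\Omega\rangle=\sum_{y\in F}\norm{E(y^*\sigma_\gamma(x))\Omega}^2.
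\]
Let $\mathcal C$ be the $\sigma$-weakly closed convex hull of the orbit of $T$. It is $\sigma$-weakly compact, and $\hat\vp(S^*S)\le\norm{T}\hat\vp(T)$ for $S\in\mathcal C$ by lower semicontinuity. Since the GNS map of $\hat\vp$ is closed, the image of $\mathcal C$ in the GNS space is closed and convex. Its element of least norm comes from an invariant conditional Hilbert--Schmidt operator $T_0\in\mathcal C$.

By Theorem~\ref{thm:A}, the range of $T_0$ lies in $\AP_{Q,N}$. For every finite set $F'\subset N$ with $F'\Omega\perp\AP_{Q,N}$, it follows that
\[
\inf_\gamma\sum_{x\in F'}\sum_{y\in F}\norm{E(y^*\sigma_\gamma(x))\Omega}^2=0.
\]
This produces the net.

Conversely, for $K_v$ as in \eqref{eq:Kv} and every $\gamma$, invariance gives
\[
\langle K_vx\Omega,x\Omega\rangle=\sum_j\|E(v_j^*\sigma_\gamma(x))\Omega\|^2.
\]
If the right side tends to zero along a net, then $K_vx\Omega=0$, so $x\Omega\perp v_j\Omega$. We conclude by \eqref{eq:sides}. The last assertion follows because $L^2(Q)\subset\AP_{Q,N}$ and $(\ker E)\Omega$ is dense in $L^2(N)\ominus L^2(Q)$.
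\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Write $\cE(P)$ for the space $\cE$ formed over a subalgebra $P$. It contains $P$, since each unitary of $P$ is an eigenrow. Put $Q_0=Q$, let $Q_{\nu+1}$ be the von Neumann algebra generated by $\cE(Q_\nu)$, and take the algebra generated by the predecessors at limit ordinals. Inductively, each $Q_\nu$ is invariant under $\Gamma$ and under $\sigma^\vp$, so it has a $\vp$-preserving expectation. The chain stabilizes at some $Q_\kappa$, and then $\AP_{Q_\kappa,N}=L^2(Q_\kappa)$ by \eqref{eq:sides}.

Let $P\supset Q$ be invariant, with a $\vp$-preserving expectation, and suppose $N$ is weakly mixing over $P$. If $Q_\nu\subset P$, then $\cE(Q_\nu)\Omega\subset\cE(P)\Omega\subset L^2(P)$, and so $Q_{\nu+1}\subset P$. By induction, $Q_\kappa\subset P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
By Subsection~\ref{ssec:connes}, there is a unitary $w\in R$ such that $\beta=\Ad w\circ\alpha$ is conjugate to a Bernoulli shift. Let $N=R*L(\Z)$, and let $b$ be the Haar unitary generating $L(\Z)$. The unitary $bw$ is again Haar and free from $R$. So there is a trace-preserving automorphism $\sigma$ of $N$ with $\sigma|_R=\alpha$ and $\sigma(b)=bw$.

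For $\epsilon\in\{+1,-1\}^k$, $k\ge0$, let $\cH_\epsilon$ be the closed span of the words
\[
q_0b^{\epsilon_1}q_1\cdots b^{\epsilon_k}q_k,\qquad q_j\in R,
\]
where $q_j$ has trace zero whenever $0<j<k$ and $\epsilon_j\ne\epsilon_{j+1}$. By freeness, $L^2(N)=\bigoplus_\epsilon\cH_\epsilon$. Sending a word to $q_0\ot\dots\ot q_k$ identifies $\cH_\epsilon$ with a tensor product of $k+1$ slots, each equal to $L^2(R)$ or $L^2(R)\ominus\C$.

Under this identification, $\sigma$ acts as a tensor product of unitaries. On slot $j$ it applies $\alpha$, then multiplies on the left by $w$ if $\epsilon_j=+1$, and on the right by $w^*$ if $\epsilon_{j+1}=-1$. Call the slot \emph{twisted} if at least one of these multiplications occurs.

\smallskip
\emph{The unitary on a twisted slot has no eigenvectors.} If both multiplications occur, the unitary is $\beta$ on $L^2(R)\ominus\C$, and the claim is clear. Suppose next that $w\alpha(\xi)=c\xi$ with $0\ne\xi\in L^2(R)$ and $|c|=1$. Then $\xi^*\xi\in L^1(R)$ is $\alpha$-invariant, so $\xi$ is a multiple of a unitary $u$. Thus $w=cu\alpha(u)^*$ and $\beta=\Ad u\circ\alpha\circ\Ad u^*$. This is impossible, as $\beta$ is mixing and $\alpha$ has pure point spectrum. The remaining case follows by taking adjoints.

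\smallskip
A tensor product of unitaries has no eigenvectors as soon as one factor has none. For $k\ge1$, some slot of $\cH_\epsilon$ is twisted. Hence all eigenvectors of $\sigma$ lie in $L^2(R)$, and $\sigma$ is ergodic.

We now locate $\AP_{R,N}$. For $k\ge1$, write $\cH_\epsilon=\cH'_\epsilon\ot L^2(R)$, splitting off the last slot. This is an invariant right $R$-module, and $B(\cH'_\epsilon)\ot1$ is an invariant subalgebra of $M_{\cH_\epsilon}$. Unless $\epsilon=(+1)$, the space $\cH'_\epsilon$ contains a twisted slot: slot $0$ if $\epsilon_1=-1$, and slot $1$ otherwise. In that case $B(\cH'_\epsilon)$ has no invariant normal state, since the eigenspaces of its density would be finite-dimensional and invariant. By Theorem~\ref{thm:A}(2),
\begin{equation}\label{eq:APex}
\AP_{R,N}\subset L^2(R)\oplus\cH_{(+1)}.
\end{equation}
On the other hand, $b\in\AP_{R,N}$, because $b$ is an eigenrow.

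Suppose that $(P_\nu)_{\nu\le\kappa}$ is a Furstenberg--Zimmer tower. We show by induction that $P_\nu\subset R$; limit stages are immediate. If $P_\nu\subset R$, then
\[
L^2(P_{\nu+1})\subset\AP_{P_\nu,N}\subset\AP_{R,N}.
\]
The space $L^2(P_{\nu+1})$ is $J$-invariant, whereas $J\cH_{(+1)}=\cH_{(-1)}$. So \eqref{eq:APex} forces $P_{\nu+1}\subset R$.

Finally, weak mixing over $P_\kappa$ gives $L^2(R)\subset\AP_{\C,N}\subset\AP_{P_\kappa,N}=L^2(P_\kappa)$. Thus $P_\kappa=R$, and then $b\in\AP_{R,N}=L^2(R)$, a contradiction.
\end{proof}

\begin{remark}
The same system shows that quasi-regularity cannot be dropped from Theorem~\ref{thm:B}. Multiplication identifies the equivariant modules $\cH_{(+1)}\ot_R\cH_{(+1)}$ and $\cH_{(+1,+1)}$. Hence $b\ot_Rb$ is not almost periodic, although $b$ is.
\end{remark}

\section{Ergodic compact extensions and the modular operator}\label{sec:erg}

The first part of Theorem~\ref{thm:D} combines the bounded eigenrows of Theorem~\ref{thm:A} with a relative form of the multiplicity estimate in \cite{HLS}.

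\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Since the extension is expected and $\vp|_Q$ is a trace, $\sigma^\vp$ fixes $Q$ pointwise. Fix a cocycle $w$ with support $p\in M_n(Q)$, and let
\[
\cX=\{x\in N^n\mid xp=x,\ \sigma_\gamma(x)=xw_\gamma\text{ for all }\gamma\}.
\]
For $x,y\in\cX$, the element $xy^*\in N$ is invariant, hence scalar. This inner product induces the operator norm and makes $\cX$ a Hilbert space. The modular group fixes $w$ and commutes with $\Gamma$, so it acts unitarily on $\cX$. The injective map $j:\cX\to L^2(N)^n$, $j(x)=x\Omega$, satisfies $j\circ\sigma_t^\vp=\Delta^{it}\circ j$.

If $(x^{(a)})_a$ is orthonormal in $\cX$, then the elements $x^{(a)*}x^{(a)}$ are mutually orthogonal projections in $M_n(N)$, all under $p$. Therefore
\[
\sum_a\|j(x^{(a)})\|^2=\sum_a(\Tr_n\ot\vp)(x^{(a)*}x^{(a)})\le(\Tr_n\ot\vp)(p)\le n.
\]
Thus $j^*j$ is an injective trace class operator commuting with $\sigma^\vp$. Its eigenspaces are finite-dimensional and span $\cX$. Their images under $j$ are finite-dimensional and $\Delta^{it}$-invariant, so they are spanned by eigenvectors of $\Delta$.

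It follows that $\cE\Omega$ lies in the closed span of the eigenvectors of $\Delta$. By \eqref{eq:sides} and compactness, $\cE\Omega$ is dense in $L^2(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
Choose a sequence $(\lambda_k)_{k\ge1}$ in $(0,1]$ that generates $\Lambda$. Let $\vp_k$ be the state on $M_2(\C)$ with density $(1+\lambda_k)^{-1}\operatorname{diag}(1,\lambda_k)$, and put
\[
(N,\vp)=\bigotimes_{k\ge1}\ \bigotimes_{j\in\Z}\ (M_2(\C),\vp_k).
\]
This is an injective factor. The spaces $N_\lambda=\{x\mid\sigma_t^\vp(x)=\lambda^{it}x\text{ for all }t\}$ are non-zero exactly for $\lambda\in\Lambda$, and $L^2(N)=\bigoplus_{\lambda\in\Lambda}\overline{N_\lambda\Omega}$. Let $Q=N_1$ be the centralizer.

The unitary that flips two tensor legs with the same index $k$ belongs to $Q$. An element $x$ commuting with all these flips is scalar. Indeed, approximate $x$ by an element supported on finitely many legs, and move those legs to disjoint ones; this gives $\vp(x^*x)=|\vp(x)|^2$. So $Q$ is an infinite-dimensional injective finite factor, and $Q\cong R$ by \cite{Co76}. Since the centralizer is a factor, Connes' invariant $S(N)$ is the spectrum of $\Delta$ \cite{Co73}. Hence $N$ is of type III when $\Lambda\ne\{1\}$.

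Let $\beta$ be the shift in the index $j$. It preserves $\vp$ and is mixing, so all non-zero powers of $\beta|_Q$ are ergodic. By Subsection~\ref{ssec:connes}, there is $w\in\cU(Q)$ such that the $\vp$-preserving automorphism $\theta=\Ad w\circ\beta$ restricts on $Q$ to a conjugate of $\alpha$. Put $\sigma=\theta\circ\sigma_t^\vp$. For every $t$, the restriction $\sigma|_Q=\theta|_Q$ is ergodic and compact.

On $\overline{N_\lambda\Omega}$, the unitary implementing $\sigma$ is $\lambda^{it}$ times the one implementing $\theta$. The latter has only countably many eigenvalues. For all $t$ outside a countable set, $\sigma$ therefore has no non-zero invariant vector in any $\overline{N_\lambda\Omega}$ with $\lambda\ne1$. Fix such a $t$. Then $\sigma$ is ergodic.

It remains to check that $N$ is a compact extension of $Q$. For $\lambda\in\Lambda$, the span of $N_\lambda N_\lambda^*$ is a non-zero two-sided ideal of $Q$. A II$_1$ factor is algebraically simple, so $1=\sum_{i=1}^ma_ib_i^*$ for some $a_i,b_i\in N_\lambda$. For $x\in N_\lambda$ and $l\in\Z$,
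\[
\Omega\sigma^l(x)=\sum_{i=1}^m(\Omega a_i)\big(b_i^*\sigma^l(x)\big),
\]
and the coefficients $b_i^*\sigma^l(x)$ lie in $Q$ and are bounded uniformly in $l$. Thus $\Omega N_\lambda\subset\AP_{Q,N}$. These spaces span a dense subspace of $L^2(N)$, which finishes the proof.
\end{proof}

\end{document}
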